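\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\gm}{{\mathbf G}_m}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\St}{{\mathsf P}^1}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\Sp}{\Sigma^\infty_+}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
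\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{section}

\title{{\bf Twisting projective bundles\\ and $\aone$-homotopy types of\\ higher dimensional rational varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a field of characteristic $0$. We show that the $\aone$-homotopy sheaves, the motivic cohomology ring, the stable motivic homotopy type and the deformation class, taken together, do not determine the $\aone$-homotopy type of a smooth projective rational variety in any dimension $d\geq 3$. For $d\geq 4$ they leave as many possibilities as $k$ has elements. Over a number field they leave infinitely many possibilities in every dimension $d\geq 3$.

The examples are blow-ups of projective bundles. Changing the vector bundle away from the centers has no effect on the homotopy sheaves, but it can be detected by secondary operations in motivic cohomology with values in $k^*\otimes\Q$ or $k^*/k^{*3}$.
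\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

This paper concerns the invariants needed to classify $\aone$-connected smooth proper varieties up to $\aone$-weak equivalence. For surfaces over an algebraically closed field, the classification is controlled by the $\aone$-fundamental group \cite[\S 5]{AM}. Asok \cite[Theorem 1]{Asok} showed that in every dimension $d\geq3$ there are pairs of such varieties that have isomorphic $\aone$-homotopy sheaves in all degrees and are not $\aone$-weakly equivalent.

His examples were modeled on lens spaces, but they differ from lens spaces in one respect: they are told apart by their Chow rings, and so by the topology of their complex points. One may therefore ask whether the homotopy sheaves determine the $\aone$-homotopy type, at least up to finite ambiguity, once cohomology and complex topology are also fixed. We prove that they do not.

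\begin{thmintro}[See Theorems \ref{thm:high}, \ref{thm:three} and \ref{thm:cubes}]\label{thm:main}
Let $k$ be a field of characteristic $0$ and let $d\geq3$. There are a smooth projective family of $d$-folds $X_t$, over an open subscheme $T$ of an affine space, and a subset $J\subset T(k)$ with the following properties. The varieties $X_t$, $t\in J$, are rational, hence $\aone$-connected, and no two are $\aone$-weakly equivalent. Nevertheless, any two of them have
\begin{itemize}
\item[i)] isomorphic sheaves $\bpi_i^{\aone}$ for all $i>0$, equivalent loop spaces, and equivalent Postnikov truncations $\tau_{\leq\max(1,d-3)}$;
\item[ii)] isomorphic motivic cohomology rings, as bigraded $H^{*,*}(k,\Z)$-algebras;
\item[iii)] isomorphic suspension spectra in the stable motivic homotopy category.
\end{itemize}
The set $J$ can be chosen of cardinality
\[
|J|=\begin{cases}|k|&\text{if } d\geq4,\\ |k^*/k^{*3}|&\text{if } d=3\text{ and }k^*/k^{*3}\text{ is infinite},\\ 3&\text{if } d=3\text{ and $k$ is arbitrary.}\end{cases}
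\]
\end{thmintro}

In particular, $J$ is infinite for every $d\geq3$ when $k$ is finitely generated over $\Q$. Over $\C$ we obtain a continuum of homotopy types for every $d\geq4$. If $k\subset\C$, the manifolds $X_t(\C)$ are all diffeomorphic, so complex realization does not see the phenomenon.

This contrasts with the case of $\pone$-bundles over $\PP^2_\C$, where Asok, Kebekus and Wendt \cite{AKW} found that the $\aone$-homotopy and topological homotopy classifications agree. Fu, Gong, Ivanov and Li \cite{FGIL} recently constructed pairs of projective toric manifolds of each dimension $\geq4$ with isomorphic cohomology rings and different topological homotopy types; those pairs are again separated by complex realization.

The homotopy sheaves in Theorem \ref{thm:main} are not computed. They are compared by means of the following result, which extends to blow-ups the observation of \cite{Asok} that the homotopy sheaves of a $\PP^n$-bundle with a section, $n\geq2$, are insensitive to the bundle.

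\begin{thmintro}[See Theorem \ref{thm:twist}]\label{thm:introtwist}
Let $\F$ be a vector bundle of rank $n\geq2$ on $S=(\pone)^m$, trivialized near a proper closed subset $Z$. Let $X_\F$ be obtained from $\PP(\F\oplus\OO)$ by a sequence of blow-ups with smooth centers over $Z$, prescribed in terms of the trivialization. Then the sheaves $\bpi_i^{\aone}(X_\F)$ do not depend on $\F$.
\end{thmintro}

To separate homotopy types we use two secondary operations. The first is the Bianchi--Massey tensor of Crowley and Nordstr\"om \cite{CN}, applied to motivic cochains. Its use here has Hodge-theoretic precedents. Carlson, Clemens and Morgan \cite{CCM} showed that the mixed Hodge structure on $\pi_3$ of a projective threefold is not determined by its cohomology. Placini, Stelzig and Zoller \cite{PSZ} found Aeppli--Bott--Chern Massey products on blow-ups of $\PP^3$ that compute the logarithm of the modulus of a cross ratio. The cross ratio computation in Theorem \ref{thm:three} is a motivic counterpart of theirs; our task is to make such an invariant vary while all homotopy sheaves stay fixed. The second operation is a twisted secondary operation of the classical kind, built from the Wu formula at the prime $3$. The degenerations of projective space that we use go back to Mustafin \cite{Mustafin} and Artin \cite{Artin}.

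\begin{remintro}
One case of the finiteness question is not settled here. If $k^*/k^{*3}$ is finite, for example if $k=\C$, we do not know whether infinitely many threefolds as in Theorem \ref{thm:main} exist.
\end{remintro}

\subsubsection*{Overview of sections}
Section \ref{s:review} collects the facts from motivic homotopy theory that we need. Section \ref{s:twist} proves Theorem \ref{thm:introtwist}, and Section \ref{s:operations} defines the two operations. Section \ref{s:examples} constructs the examples and proves Theorem \ref{thm:main}.

\section{Review of some motivic homotopy theory}\label{s:review}

In this section, we fix notation and record criteria for two varieties to have the same motivic cohomology ring or the same stable homotopy type.

\subsubsection*{Motivic spaces}
Throughout, $k$ has characteristic $0$. A motivic space is an $\aone$-invariant Nisnevich sheaf of spaces on smooth $k$-schemes \cite{MV}, and a smooth scheme stands for its motivic localization. Pushouts, fibers and loop spaces are formed in the $\infty$-category of motivic spaces, whose fiber product we write $\times^h$. The bundle $\PP(\mathcal E)$ parameterizes lines, and $H=c_1(\OO(1))$. We use the same symbol for a class and its pullbacks. We need the following facts.

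\begin{itemize}
\item[(F1)] Colimits of motivic spaces are stable under pullback \cite[Proposition 3.15]{Hoyois}. A smooth scheme covered by two open sets is their pushout along the intersection.
\item[(F2)] The Postnikov truncations $\tau_{\leq n}X$ of a connected motivic space are motivic spaces \cite[Theorems 5.46 and 6.1, Corollary 6.2]{Morel}. Hence $\tau_{\leq n}X$ is determined by the functor $\Map(X,-)$ on $n$-truncated motivic spaces. Any two $k$-points of $X$ are homotopic, so we omit base-points.
\item[(F3)] A $GL_r$-torsor over $X$ is the fiber of its classifying map $X\to BGL_r$ \cite[Theorem 6.50]{Morel}. In particular, the fiber of $\PP^n\to B\gm$ is ${\mathbb A}^{n+1}\setminus0$, which is $(n-1)$-connected \cite[Theorem 6.38]{Morel}.
\item[(F4)] Smooth projective rational varieties are $\aone$-connected \cite[Corollary 2.3.7]{AM}.
\end{itemize}

\begin{lem}\label{lem:basechange}
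If $U\to S$ is a morphism of smooth schemes and $\mathcal E$ is a vector bundle on $S$, then $\PP(\mathcal E_U)\simeq U\times^h_S\PP(\mathcal E)$.
\end{lem}

\begin{proof}
Let $r$ be the rank and $\mathrm{Fr}$ the frame bundle of $\mathcal E$. The square in question lies over the connected space $BGL_r$, so it suffices to check that it is cartesian on fibers. By (F3), the fibers form the square with $\mathrm{Fr}_U\times\PP^{r-1}\to\mathrm{Fr}\times\PP^{r-1}$ over $\mathrm{Fr}_U\to\mathrm{Fr}$.
\end{proof}

\subsubsection*{Tate varieties}
Call a connected smooth projective $d$-fold $X$ {\em Tate} if its motive is a sum of motives $\Z(q)[2q]$. Smooth projective toric varieties are Tate, and the class is closed under projective bundles and blow-ups along Tate centers. This covers all of our examples. For such $X$, the ring $CH^*(X)$ is torsion free, satisfies Poincar\'e duality and is unchanged by field extension. Moreover,
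\[
H^{*,*}(X,\Lambda)=CH^*(X)\otimes H^{*,*}(k,\Lambda)\qquad(\Lambda=\Z,\ \Q,\ \Z/3).
\]
It follows that $H^{3,2}(X,\Lambda)=\Pic(X)\otimes k^*\otimes\Lambda$, and that pushforward is an isomorphism
\[
\int_X:H^{2d+1,d+1}(X,\Lambda)\longrightarrow H^{1,1}(k,\Lambda)=k^*\otimes\Lambda .
\]
We write these groups additively, with $[a]$ the class of a unit $a$. An $\aone$-weak equivalence of Tate $d$-folds preserves the class of a point up to sign, so it preserves $\int$ up to sign.

\begin{lem}\label{lem:ring}
In a smooth projective family over an open subscheme of an affine space, any two Tate fibers over $k$-points have isomorphic motivic cohomology algebras.
\end{lem}

\begin{proof}
It suffices to compare Chow rings. The family, the two points and the two motivic decompositions are defined over a finitely generated subfield, which we embed in $\C$. The Chow rings then become the cohomology rings of two diffeomorphic manifolds.
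\end{proof}

We will often blow up a smooth rational curve $C$ in a $d$-fold. Let $E$ be the exceptional divisor, and let $L$ be a divisor class with $L\cdot C=\deg N_C$. The key formula \cite[Proposition 6.7]{Fulton} says that the pullback of $[C]$, as a class with supports in $E$, is
\begin{equation}\label{eq:key}
[C]=E\cdot(-E)^{d-3}(L-E).
\end{equation}
For $d=3$ this gives $E^3=-\deg N_C$.

\subsubsection*{Stable homotopy types of blow-ups}
The functor $\Sp$ takes the square formed by a smooth variety, a smooth center, the blow-up and the exceptional divisor to a pushout \cite[\S 3, 2.29--2.30]{MV}.

\begin{lem}\label{lem:stable}
Let $P$ be a smooth variety.
\begin{itemize}
\item[i)] If $P'\to P$ and $P''\to P$ are morphisms of smooth varieties that are isomorphisms outside disjoint closed subsets of $P$, then $\Sp(P'\times_PP'')$ is the fiber product of $\Sp P'$ and $\Sp P''$ over $\Sp P$.
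\item[ii)] If $C$ is smooth and $C\times\aone\to P\times\aone$ is a closed immersion over $\aone$, with fibers $C_t$, then $\Sp\Bl_{C_t}P$ is independent of $t\in k$ as an object over $\Sp P$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), two parallel arrows of the square become isomorphisms over the complement of either closed subset. The square is therefore a pushout by (F1), and pushouts of spectra are pullbacks. In (ii), map the blow-up square of $C_t\subset P$ to that of $C\times\aone\subset P\times\aone$. This is an equivalence on ambient varieties and on centers, and on exceptional divisors by Lemma \ref{lem:basechange}. Hence it is a stable equivalence on blow-ups.
\end{proof}

\section{Twisting of bundles and $\aone$-homotopy groups}\label{s:twist}

In this section, we compare blow-ups of different projective bundles. Low Postnikov truncations are handled by replacing $\PP^n$ with $B\gm$ where the bundles differ. Loop spaces are handled by restricting to a section.

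\subsubsection*{The construction}
Let $S=(\pone)^m$ be covered by non-empty open sets $S_1,S_2$, with intersection $S_{12}$, and let $n\geq2$. Fix a composite $M\to S_1\times\PP^n$ of blow-ups with smooth centers lying over $S\setminus S_2$. Let $\F$ be a rank $n$ bundle on $S$ with a trivialization over $S_1$, and set $P=\PP(\F\oplus\OO)$. Performing the same blow-ups on $P$ gives a smooth projective rational variety
\[
X_\F=M\cup_{S_{12}\times\PP^n}P|_{S_2},
\]
which we call the {\em twist by $\F$} of $X_{\OO^n}$. Put $\V=S_2\times B\gm$. The projection and $\OO(1)$ define a map $P|_{S_2}\to\V$, and hence a map
\begin{equation}\label{eq:bar}
u_\F:X_\F\longrightarrow\overline X:=M\sqcup_{S_{12}\times\PP^n}\V\simeq X_\F\sqcup_{P|_{S_2}}\V .
\end{equation}
The space $\overline X$ does not depend on $\F$.

\subsubsection*{Homotopy sheaves of twists}

\begin{thm}\label{thm:twist}
Up to equivalence, $\tau_{\leq n-1}X_\F$ and the pointed space $\Omega X_\F$ do not depend on $\F$. Consequently, neither do the sheaves $\bpi_i^{\aone}(X_\F)$, $i>0$.
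\end{thm}

\begin{proof}
Let $\mathcal Y$ be an $(n-1)$-truncated motivic space. For a smooth scheme $U$, the internal mapping space $\mathcal Y^U$ is again such a space. By (F3), $U\times\PP^n\to U\times B\gm$ therefore induces an equivalence on $\Map(-,\mathcal Y)$. By Zariski descent the same holds for $P|_{S_2}\to\V$, and hence for its cobase change $u_\F$. The claim about truncations now follows from (F2) and (F4).

Next we show that the fiber $\mathcal H$ of $X_\F\to P$ is independent of $\F$. Let $\iota:S\to P$ be the section given by the summand $\OO$, and take as base-point $\iota(s_0)$ with $s_0\in S_{12}(k)$. For $U\subset S$ open, Lemma \ref{lem:basechange} gives $P|_U\times^h_PS\simeq U$. Pulling back the open cover of $X_\F$ along $\iota$ and using (F1), we obtain an equivalence over $S$
\[
X_\F\times^h_PS\simeq\bigl(M\times^h_{S_1\times\PP^n}S_1\bigr)\sqcup_{S_{12}}S_2 .
\]
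Over $S_1$ the section $\iota$ is constant, so the right side, with its map to $S$, does not involve $\F$. Its fiber over $s_0$ is $\mathcal H$.

Finally, $\PP^n\to P\to S$ is a fiber sequence with a section. Consider the fiber $\PP^n$ over $s_0$ and the images under $\iota$ of the $m$ coordinate lines through $s_0$. Multiplying loops in these subvarieties gives an equivalence $\Omega\PP^n\times(\Omega\pone)^m\to\Omega P$. Each of them lifts to $X_\F$: the fiber misses the centers, and the lines lift by the valuative criterion. Thus $\Omega X_\F\to\Omega P$ has a section, and
\[
\Omega X_\F\simeq\Omega\mathcal H\times\Omega\PP^n\times(\Omega\pone)^m .
\]
The loop space determines $\bpi_i^{\aone}$ for $i\geq2$. Since $n\geq2$, the truncation determines $\bpi_1^{\aone}$.
\end{proof}

\section{Secondary operations and units}\label{s:operations}

In this section, we attach to a Tate variety a finite-dimensional subspace of $k^*\otimes\Q$, and to a Tate threefold a finite subset of $k^*/k^{*3}$. Both depend only on the $\aone$-homotopy type.

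\subsubsection*{The Bianchi--Massey tensor}
Motivic cohomology is represented by an $E_\infty$-ring spectrum. Hence $X\mapsto\bigoplus_qR\Gamma(X,\Q(q))$ is a functor from motivic spaces to weight-graded $E_\infty$-algebras over $\Q$ (cf.\ \cite{Iwanari}). On smooth schemes, rectify it to a presheaf of commutative differential graded algebras. Then apply the Zariski Godement resolution and Thom--Sullivan totalization (see \cite[Appendix C]{FK}). We obtain a functorial commutative model $\mathcal A(X)$ consisting of sections of flasque sheaves.

Say that a cochain is {\em supported} on a closed subset $Z$ if it restricts to $0$ on $X\setminus Z$. We will use two formal consequences of the construction.
\begin{itemize}
\item[(A1)] The cochains supported on $Z$ form an ideal that computes $H^{*,*}_Z(X,\Q)$. Cochains with disjoint supports have product $0$.
\item[(A2)] If $z$ is a cocycle supported on $Z$ whose class is $\partial w$, with $w\in H^{*,*}(X\setminus Z,\Q)$, then $z=d\tilde z$ for a cochain $\tilde z$ whose restriction to $X\setminus Z$ represents $w$.
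\end{itemize}

Let $X$ be a Tate $d$-fold. Let $\mathsf S$ be the polynomial ring on $\Pic(X)\otimes\Q$, and let $I$ be the kernel of $\mathsf S\to CH^*(X)\otimes\Q$. A {\em syzygy} is a tensor $\sigma=\sum r_\alpha\otimes q_\alpha\in I\otimes_\Q I$ of total degree $d+1$ such that $\sum r_\alpha q_\alpha=0$ in $\mathsf S$.

\begin{defn}
Choose cocycles representing a basis of $\Pic(X)\otimes\Q$, and let $\rho:\mathsf S\to\mathcal A(X)$ be the resulting ring map. For a syzygy $\sigma$, choose cochains with $d\tilde r_\alpha=\rho(r_\alpha)$. Then $\sum\tilde r_\alpha\rho(q_\alpha)$ is a cocycle, and we set
\[
\beta_X(\sigma)=\int_X\sum_\alpha\tilde r_\alpha\,\rho(q_\alpha)\in k^*\otimes\Q .
\]
\end{defn}

\begin{lem}\label{lem:beta}
The value $\beta_X(\sigma)$ is independent of the choices, linear in $\sigma$, and unchanged by exchanging the tensor factors. If $f:X'\to X$ is an $\aone$-weak equivalence of Tate $d$-folds, then $\beta_{X'}(f^*\sigma)=\pm\beta_X(\sigma)$. In particular, the image of $\beta_X$ is a finite-dimensional subspace depending only on the $\aone$-homotopy type.
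\end{lem}

\begin{proof}
Changing $\tilde r_\alpha$ by a cocycle has no effect, because $\rho(q_\alpha)$ is exact. We may thus take $r\mapsto\tilde r$ to be linear, so the value depends only on $\sigma$, and linearly. Symmetry follows from $d(\tilde r\tilde q)=\rho(r)\tilde q-\tilde r\rho(q)$.

For fixed $\rho$, the construction is natural for quasi-isomorphisms. Two choices of $\rho$ differ on generators by coboundaries $d\eta$. They are the specializations at $u=0,1$ of the map $\rho+d(u\eta)$ to $\mathcal A(X)\otimes\Q[u,du]$, so they give the same class. Finally, $f$ induces a chain of quasi-isomorphisms between $\mathcal A(X)$ and $\mathcal A(X')$.
\end{proof}

\subsubsection*{An operation at the prime $3$}
Here cohomology has coefficients in $\Z/3$. The reduced power $\St$, of bidegree $(4,2)$, is induced by a map of spectra \cite{Voevodsky,HKO}. It is a derivation, and $\St e=e^3$ for $e\in H^{2,1}$ \cite[\S 9]{Voevodsky}.

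Let $\K$ be the product of ten copies of the pointed space $K(\Z/3(1),2)$, with tautological classes $e_1,\dots,e_{10}$. Put
\[
r=\sum m_ie_i^2:=e_1^2+e_2^2+e_3^2-e_4^2-e_5^2-e_6^2,\qquad
p=\sum p_ie_i^2:=2\sum_{i\leq6}e_i^2+\sum_{i>6}e_i^2 .
\]
Since $m_ip_i=2m_i$ for all $i$, we have
\begin{equation}\label{eq:relation}
\St r-pr+\sum_{i\neq j}m_ip_j(e_ie_j)^2=0 .
\end{equation}
For a space, or a pair of spaces, over $\K$, let $\mathbf H^q$ denote the mapping spectrum into $\Sigma^{2q,q}H\Z/3$. Put $\bA=\mathbf H^2\times\prod_{i\neq j}\mathbf H^2$ and $\bB=\mathbf H^4$. Let $\bF$ be the fiber of the natural map
\[
\Phi:\bA\longrightarrow\bB,\qquad(z,(z_{ij}))\longmapsto\St z-pz+\sum_{i\neq j}m_ip_j\,e_ie_j\,z_{ij}.
\]
By \eqref{eq:relation}, the element $(r,(e_ie_j))\in\pi_0\bA(\K,*)$ lifts to some $\omega\in\pi_0\bF(\K,*)$. We fix $\omega$ once and for all.

Let $X$ be a Tate threefold. Call $e\in(\Pic(X)/3)^{10}=[X,\K]$ {\em admissible} if, in $CH^*(X)/3$,
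\[
r=0,\qquad e_ie_j=0\ \ (i\neq j),\qquad L^3=pL\ \text{ for all }L\in\Pic(X).
\]
For $a\in k^*$ we have $\St[a]\in H^{5,3}(k)=0$, so $\St([a]L)=[a]L^3$. The classes $[a]L$ generate $H^{3,2}(X)$, so for admissible $e$ the map $\Phi$ vanishes on $\pi_1\bA(X)$. Also, $e^*\omega$ maps to $0$ in $\pi_0\bA(X)$. Hence $e^*\omega$ is the image of a unique $\xi\in\pi_1\bB(X)=H^{7,4}(X)$.

\begin{defn}
For admissible $e$, set $\Theta(X,e)=\int_X\xi\in k^*/k^{*3}$.
\end{defn}

\begin{lem}\label{lem:theta}
The set of elements $\pm\Theta(X,e)$, for $e$ admissible, is finite and depends only on the $\aone$-homotopy type of $X$.
\end{lem}

\begin{proof}
There are finitely many $e$, and $\xi$ is natural for equivalences of spaces over $\K$.
\end{proof}

\section{Classification: homotopy sheaves, cohomology and stable types}\label{s:examples}

In this section, we construct three families, which together prove Theorem \ref{thm:main}. All fibers are Tate and rational, so property (ii) of that theorem always holds by Lemma \ref{lem:ring}. Every example maps to a projective line with coordinate $x$, and $h$ denotes the class of a fiber. We write $\ell$ for the class of a line in a fiber of the underlying projective bundle.

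\subsubsection*{Varieties of dimension at least four}
Let $d\geq4$ and $n=d-2$. Let $S=\pone\times\pone$ have coordinates $(x,z)$, and let $h'$ be the class of a fiber of $z$. Since $H^2(S,\OO)=0$, Serre's construction gives a rank $2$ bundle
\[
0\longrightarrow\OO\longrightarrow\mathcal G\longrightarrow\mathcal I_{(1,0)}\longrightarrow0,
\]
with $c_1=0$ and $c_2=1$. The sequence splits over $S_1=\{x\neq1\}$, because $H^1(S_1,\OO)=0$. Fix a splitting, and put $\F=\mathcal G\oplus\OO^{n-2}$ and $P=\PP(\F\oplus\OO)$. Then $\deg H^d=-1$, and over $S_1$ we have fiber coordinates $[y_0:\dots:y_n]$.

Let $V_0\subset P$ be the divisor $x=0$. For $i=0,\dots,n-1$ in turn, blow up the intersection of $V_i$ with the strict transform of $\{y_i=0\}$, and call the exceptional divisor $V_{i+1}$. Do the same over $x=\infty$, obtaining divisors $V'_0,\dots,V'_n$. Over $S_1$ these are the restrictions of toric blow-ups of $S\times\PP^n$. Call the result $Y$, keep the names $V_i,V_i'$ for the strict transforms, and set
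\[
D_i=H-\sum_{j>i}(V_j+V_j'),\qquad W_i=V_i-V_i'\qquad(0\leq i\leq n).
\]
Then $\sum W_i=\dv(x)$ as divisors. Over $S_1$, the class $D_i$ is that of the strict transform of $\{y_i=0\}$, which misses $V_i$ and $V_i'$. For $i<n$ this is because their intersection has been blown up, and for $i=n$ because $V_n$ and $V_n'$ lie over $y_0=\dots=y_{n-1}=0$. Therefore
\begin{equation}\label{eq:WD}
W_iD_i=0\quad\text{with supports in }Z:=\{x=0,\infty\}.
\end{equation}
Fix a line $C\subset\PP^n$, and let $C_t$ be its copy over $(t,0)\in S_1$. For $t\neq0,1,\infty$, set $X_t=\Bl_{C_t}Y$, with exceptional divisor $E$.

\begin{thm}\label{thm:high}
Any two of the $d$-folds $X_t$, $t\in k\setminus\{0,1\}$, satisfy \textup{(i)--(iii)} of Theorem \ref{thm:main}. The parameters belonging to one $\aone$-homotopy type span a finite-dimensional subspace of $k^*\otimes\Q$. Hence the $X_t$ represent $|k|$ distinct $\aone$-homotopy types.
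\end{thm}

\begin{proof}
Apply Theorem \ref{thm:twist} with $S_2=\{x\neq0,\infty,t\}$ to replace $\F$ by the trivial bundle. The resulting variety is independent of $t$ up to isomorphism, as one sees by rescaling $x$. This gives (i). We have $X_t=Y\times_P\Bl_{C_t}P$, and in $P$ the curves $C_t$ form a family over $\pone\setminus\{1\}\cong\aone$. So Lemma \ref{lem:stable} gives (iii).

{\em A syzygy.} Let $N\subset\Pic(Y)$ be spanned by $H$ and the $V_i,V_i'$, so that $\Pic(Y)=N\oplus\Z h'$. Each $V_i$ or $V_i'$ is the product of the $z$-line and an $n$-fold, and classes in $N$ restrict to pullbacks from that $n$-fold. A monomial of degree $d$ in these generators therefore vanishes unless it is $H^d$. Thus
\begin{equation}\label{eq:top}
\deg(L_1\cdots L_d)=-\prod_j(L_j\cdot\ell)\qquad(L_j\in N).
\end{equation}
The degree of $h'V_l\prod_{j\neq i}D_j$ is $0$ for $l\neq i$, since $V_lD_l=0$. It is $1$ for $l=i$, since $\sum V_l=h$. Subtracting multiples of the $V_l$ from $H$, we find $L\in N$ with $L\cdot\ell=1$ such that all the polynomials $q_i=L\prod_{j\neq i}D_j$ satisfy $\deg(h'q_i)=0$. By \eqref{eq:top} and Poincar\'e duality, each $q_i$ has class $-\ell$.

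On $X_t$, put $B=(-E)^{d-3}(H-E)$. The normal bundle of $C_t$ has degree $1$, so $EB=[C_t]$ by \eqref{eq:key}. Consider
\[
\sigma=\sum_{i=0}^nW_iD_i\otimes(q_i+EB)-\sum_{i=0}^nW_iE\otimes(D_i-H)B .
\]
All four kinds of factors lie in $I$. For the last one, use that $D_i-H$ is supported on $Z$ and that $E$ divides $B$, as $d\geq4$. Since $\sum W_i=0$ in $\mathsf S$, the tensor $\sigma$ is a syzygy.

{\em Its value.} We first make choices on $Y$, independently of $t$. The classes $W_0,\dots,W_{n-1}$ are linearly independent. So for $i<n$ we may take $\rho(W_i)$ to be supported on $Z$ and to represent the divisor $W_i$ there. Put $r_i=W_iD_i$. As $D_n=H$, we have
\[
r:=\sum_{i\leq n}r_i=\sum_{i<n}W_i(D_i-H)\quad\text{in }\mathsf S .
\]
Hence $\rho(r)$ is supported on $Z$, and by \eqref{eq:WD} its class there is $-\dv(x)H=\pm\partial([x]H)$. By (A2), it has a primitive $\tilde r$ representing $\pm[x]H$ outside $Z$. Choose primitives $\tilde r_i$ of the $\rho(r_i)$ with sum $\tilde r$, and set $\kappa=\int_Y\sum\tilde r_i\rho(q_i)$.

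Pull these choices back to $X_t$, and take $\rho(E)$ to represent the class of $E$ with supports in $E$. Then $\rho(W_iE)=0$ by (A1), so the second sum in $\sigma$ contributes nothing. Therefore
\[
\beta_{X_t}(\sigma)=\kappa+\int_{X_t}\tilde r\,\rho(EB)=\kappa\pm\int_{C_t}[x]H=\kappa\pm[t].
\]
Thus $[t]\in\Q\kappa+\operatorname{im}\beta_{X_t}$, and Lemma \ref{lem:beta} gives the second assertion. The last follows because $k^*\otimes\Q$ has dimension $|k|$.
\end{proof}

\subsubsection*{A degeneration of the plane}
Both families of threefolds use the following model. Let $o=[1:0:0]$. Let $Y_0$ be obtained from $\pone\times\PP^2$ by blowing up $(0,o)$ and then the strict transform of the line $\{x=y_2=0\}$. The latter curve has normal bundle of degree $-1$. Let $F_1,F_2$ be the exceptional divisors and $\Pi$ the strict transform of the plane $x=0$. Put $H_0=H$, $H_1=H-F_1$ and $H_2=H-F_1-F_2$. Then
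\begin{equation}\label{eq:cubes}
F_1^3=F_2^3=1,\qquad H_i^3=-i .
\end{equation}
The fiber over $0$ is $\Pi+F_1+F_2$, with three double curves meeting at one triple point.

Consider the birational map of order $3$
\[
g(x,[y_0:y_1:y_2])=(x,[y_1:y_2:xy_0]).
\]
Over $\aone$, the base ideals of $g$ and $g^2$ are $(x,y_1,y_2)$ and $(x,y_2)$. So $Y_0|_{\aone}$ is the closure of the graph of $(1,g,g^2)$ in $\aone\times(\PP^2)^3$. The map $g$ acts on it by $(p_0,p_1,p_2)\mapsto(p_1,p_2,p_0)$, and $H_i=(g^i)^*H$ there. The embedding of $\Pi$ is
\begin{equation}\label{eq:Pi}
y\longmapsto(y,[y_1:y_2:0],o).
\end{equation}
In particular, $g$ permutes the three components of the fiber, and the three double curves, cyclically. For a curve $C\subset\Pi$ and $i\in\Z/3$, write $C^{(i)}=g^{-i}C$. Then $H_j\cdot C^{(i)}=H_{j-i}\cdot C$.

\subsubsection*{Three threefolds over any field}
The map $g$ does not extend to an automorphism of $Y_0$, and \eqref{eq:cubes} distinguishes the three components modulo $3$. We will label each component with a cross ratio and rotate the labels.

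In $\Pi$, let $\Sigma$ and $R(a)$, $a\in k^*$, be the strict transforms of $\{y_0=0\}$ and $\{y_1=ay_2\}$. By \eqref{eq:Pi}, $g\Sigma$ misses $\Pi$, $R(a)$ misses $g\Pi$, and $g^2\Sigma$ meets $\Pi$ only at $(o,[0:1:0],o)$. So the three curves $\Sigma^{(i)}$ are disjoint, the curves $R^{(i)}(a)$ are disjoint, and $R^{(i)}(a)$ meets $\Sigma^{(j)}$ only for $j=i$, in one point.

Now let $Y$ be the blow-up of $Y_0$ along the $\Sigma^{(i)}$, with exceptional divisors $T_i$. These curves have normal bundles of degree $0$, so $T_i^3=0$. Keep the name $R^{(i)}(a)$ for the strict transform, and let $Q^{(i)}(a)$ be the fiber of $T_i$ that it meets. For ${\bf t}=(t_0,t_1,t_2)$ with $t_i\neq0,\pm1,2$, let $X_{\bf t}$ be the blow-up of $Y$ along the twelve disjoint curves
\[
R^{(i)}(1),\quad R^{(i)}(-1),\quad Q^{(i)}(2),\quad Q^{(i)}(t_i)\qquad(i=0,1,2).
\]

These curves fall into six {\em types} $\nu=R^{(i)},Q^{(i)}$, with two curves of each type. Let $C_\nu$ be their class and $n_\nu$ their normal degree, and define $L_\nu\in\Pic(Y)$ as follows:
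\[
n_\nu=-2,\ \ L_\nu=H_i\quad(\nu=R^{(i)});\qquad n_\nu=-1,\ \ L_\nu=H_i-T_i\quad(\nu=Q^{(i)}).
\]
The classes $h,L_\nu$ form a basis of $\Pic(Y)$, and
\[
L_\nu\cdot C_\mu=\delta_{\nu\mu},\qquad h\cdot C_\mu=0,\qquad hL_\nu=\ell=\sum_\mu C_\mu .
\]
Let $E_j$ be the twelve exceptional divisors and $f_j$ the classes of their fibers. We write $j\in\nu$ if $E_j$ has type $\nu$; then $E_j^2=n_\nu f_j-C_\nu$. Let $\Delta_\nu$ be the difference of the two $E_j$ of type $\nu$, and put $K_\nu=n_\nu L_\nu-\sum_{j\in\nu}E_j$. By \eqref{eq:key}, with supports in $E_j$,
\begin{equation}\label{eq:EK}
E_jK_\nu=C_\nu\ \ (j\in\nu),\qquad E_jK_\nu=0\ \ (j\notin\nu),\qquad E_jh=0 .
\end{equation}

\begin{lem}\label{lem:aut}
For every graded ring isomorphism $\phi:CH^*(X_{\bf t})\to CH^*(X_{{\bf t}'})$ there is a permutation $\nu\mapsto\nu'$ of the types, preserving $\{R^{(2)},Q^{(2)}\}$, such that $\phi(\Delta_\nu)=\pm\Delta_{\nu'}$ and $\phi(K_\nu)\in\pm K_{\nu'}+\Z h$.
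\end{lem}

\begin{proof}
Let $D=\lambda h+\sum c_\nu L_\nu+\sum z_jE_j$, and put $U=D\cdot\Pic(X_{\bf t})_\Q\subset CH^2(X_{\bf t})_\Q$. We claim that if $D^3\neq0$ and $\dim U\leq2$, then $D$ is a multiple of some $E_j$. Let $U_0=U\cap CH^2(Y)_\Q$. For $j\in\nu$,
\[
DE_j=(c_\nu+n_\nu z_j)f_j-z_jC_\nu,\qquad Dh=\Bigl(\sum_\mu c_\mu\Bigr)\ell,\qquad DL_\nu\equiv\sum_{j\in\nu}z_jf_j\mod CH^2(Y)_\Q .
\]
Let $A$ be the set of $j$ with $c_\nu+n_\nu z_j\neq0$. Then $|A|+\dim U_0\leq2$.

Suppose $c_\nu\neq0$ and some $j\in\nu$ lies outside $A$. Then $z_j\neq0$, so $C_\nu\in U_0$ and $DL_\nu\notin U_0$. Hence $U_0=\Q C_\nu$ and $|A|\leq1$. Any other $\mu$ with $c_\mu\neq0$ would likewise give $C_\mu\in U_0$, so there is none. Then $Dh=c_\nu\ell\notin\Q C_\nu$, a contradiction. The remaining possibility for $c_\nu\neq0$ is that $A$ consists of the two indices of type $\nu$ and all other $c_\mu$ vanish. Then $U_0=0$ while $Dh\neq0$, again a contradiction.

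So all $c_\nu$ vanish, and $A=\{j:z_j\neq0\}$. Now $DL_\nu=\lambda\ell+\sum_{j\in\nu}z_jf_j$. Taking a type that misses $A$ shows $\lambda\ell\in U_0$. It follows that $(\sum_{j\in\nu}z_j)C_\nu\in U_0$ for all $\nu$. As $D^3=-\sum_\nu n_\nu\sum_{j\in\nu}z_j^3\neq0$ and each type has two indices, one of these elements is non-zero. Thus $|A|=1$, $U_0=\Q C_\nu$ and $\lambda=0$. This proves the claim.

Each $E_j$ satisfies the hypotheses of the claim, so $\phi$ permutes the $E_j$ up to sign. The groups $E_j\cdot\Pic=\Z C_\nu+\Z f_j$ for two distinct indices meet non-trivially exactly when the indices have the same type $\nu$, and then they meet in $\Z C_\nu$. So $\phi$ permutes the types, and $\phi(C_\nu)=\pm C_{\nu'}$.

The divisor classes orthogonal to all $E_j^2$ and to all $C_\mu$, $\mu\neq\nu$, form the lattice $\Z K_\nu+\Z h$. These lattices intersect in $\Z h$. Hence $\phi(K_\nu)\in\pm K_{\nu'}+\Z h$. By \eqref{eq:EK}, the two $E_j$ of one type acquire the same sign, so $\phi(\Delta_\nu)=\pm\Delta_{\nu'}$.

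Finally, cubing is additive modulo $3$. For $\nu=R^{(i)}$ or $Q^{(i)}$, \eqref{eq:cubes} gives
\[
(K_\nu+mh)^3\equiv n_\nu L_\nu^3+2n_\nu\equiv n_\nu(2-i)\pmod3 .
\]
This vanishes exactly when $i=2$.
\end{proof}

\begin{thm}\label{thm:three}
Any two of $X_{(3,4,5)}$, $X_{(4,5,3)}$ and $X_{(5,3,4)}$ satisfy \textup{(i)--(iii)} of Theorem \ref{thm:main}, and no two are $\aone$-weakly equivalent.
\end{thm}

\begin{proof}
Over $\aone$, the map $g$ identifies $X_{(t_0,t_1,t_2)}$ with $X_{(t_1,t_2,t_0)}$. So the second variety is obtained from the first by using the fiber coordinates $[xy_0:y_1:y_2]$ near $\infty$. In other words, it is the twist by $\mathcal I_\infty\oplus\OO$, and Theorem \ref{thm:twist} gives (i). The fibers of $T_i$ form a product family over any affine line in $\Sigma^{(i)}$. Changing one $t_i$ at a time, we get (iii) from Lemma \ref{lem:stable}.

Write $R=R^{(2)}$ and $Q=Q^{(2)}$, and take any $K\in K_R+\Z h$ and $K'\in K_Q+\Z h$. By \eqref{eq:EK},
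\[
\sigma=\Delta_RK\otimes\Delta_QK'-\Delta_QK\otimes\Delta_RK'
\]
is a syzygy on $X_{\bf t}$. Let each $\rho(E_j)$ represent $E_j$ with supports in $E_j$. By \eqref{eq:EK}, $\rho(\Delta_QK)$ has a primitive supported on the divisors of type $Q$. The second term thus contributes $0$ to $\beta(\sigma)$, by (A1).

Let $\Pi'\subset Y$ be the strict transform of $g^{-2}\Pi$. It is a smooth toric surface, with a morphism $a:\Pi'\to\pone$ whose fibers over $k^*$ are the curves $R(a)$. The function $f=(a-1)/(a+1)$ has divisor $R(1)-R(-1)$. The Gysin image of $[f]$ is therefore a class $w\in H^{3,2}(Y\setminus(R(1)\cup R(-1)))$ with $\partial w=\pm([R(1)]-[R(-1)])$. By \eqref{eq:EK} and (A2), $\rho(\Delta_RK)$ has a primitive representing $\pm w$ outside the divisors of type $R$. Likewise, $\rho(\Delta_QK')$ represents $\pm([Q(t_2)]-[Q(2)])$ with supports. The curve $Q(b)$ meets $\Pi'$ transversally in one point, at which $a=b$. Hence
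\[
\pm\beta(\sigma)=\int_{Q(t_2)}w-\int_{Q(2)}w=\left[\frac{f(t_2)}{f(2)}\right]=\left[\frac{3(t_2-1)}{t_2+1}\right].
\]
By Lemma \ref{lem:aut}, an equivalence $X_{{\bf t}'}\to X_{\bf t}$ carries $\sigma$ to a syzygy of the same form, up to sign and exchange of factors. By Lemma \ref{lem:beta}, it preserves the displayed element up to sign. For $t_2=5,3,4$ these elements are $[2]$, $[3/2]$ and $[9/5]$, which are distinct up to sign in $k^*\otimes\Q$.
\end{proof}

\subsubsection*{Threefolds and cube classes}
We now modify the special fiber of $Y_0$ in a different way. Let $\Gamma\subset\Pi$ be the strict transform of the conic $y_0y_2=y_1^2$. It passes through the triple point, transversally to both double curves in $\Pi$, and does not meet them elsewhere. Blow up the triple point, with exceptional divisor $F_3$. The three double curves and the conics $\Gamma,\Gamma^{(1)}$ become disjoint, and the double curves acquire normal degree $-3$. Blow up these five curves.

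Make the same modification over $\infty$, with $1/x$ in place of $x$, and call the result $X'$. For $s\in k^*$, let $X'_s$ be the twist of $X'$ by $\mathcal I_s\oplus\OO$, with $S_1=\pone\setminus\{s\}$ and $S_2=\gm$. These are the fibers of a smooth projective family over $\gm$. The variety $X'_s$ is a blow-up of $P_s=\PP(\mathcal I_s\oplus\OO^2)$, on which $H^3=1$.

Let $e=(e_1,\dots,e_{10})$ consist of the exceptional divisors over the three double curves at $0$, the three double curves at $\infty$, and the four conics, in that order.

\begin{lem}\label{lem:admissible}
On $X'$ and on $X'_s$, modulo $3$ and with supports in $\{x=0,\infty\}$, we have $e_ie_j=0$ for $i\neq j$ and $r=-\dv(x)H$. On $X'_s$, the tuple $e$ is admissible.
\end{lem}

\begin{proof}
The ten divisors are disjoint. On $Y_0$, the class $H$ restricts to the sum of the two double curves on $\Pi$, to $0$ on $F_1$, and to $F_1\cap F_2$ on $F_2$. So $H\cdot\{x=0\}$ is the sum of the three double curves. This differs from the sum of their strict transforms by three times a line in $F_3$. For $i\leq6$ the normal degree is $-3$, so by \eqref{eq:key} the class $-e_i^2$ is congruent to that of the center. This gives the formula for $r$.

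It remains to check $L^3\equiv pL$ on generators of $\Pic(X_s')$. For $L=e_i$, $i\leq6$, both sides vanish modulo $3$. For $L=e_i$, $i>6$, both equal $e_i^3$. For the other generators, $pL=-2L\cdot\Lambda_1-L\cdot\Lambda_2$, where $\Lambda_1$ is the sum of the six double curves and $\Lambda_2$ the sum of the four conics, taken after blowing up the triple points. By \eqref{eq:Pi}, the degrees of $(H_0,H_1,H_2)$ are $(2,1,0)$ on $\Gamma$ and $(0,2,1)$ on $\Gamma^{(1)}$. On the sum of the double curves of $Y_0$ they are $(1,1,1)$. We obtain
\[
\begin{array}{c|ccccc}
L&h&H&F_1&F_2&F_3\\\hline
L\cdot\Lambda_1&0&2&0&0&3\\
L\cdot\Lambda_2&0&4&-1&2&2\\
pL&0&-8&1&-2&-8\\
L^3&0&1&1&1&1
\end{array}
\]
and the divisors over $\infty$ give the same numbers.
\end{proof}

\begin{lem}\label{lem:variation}
There is $\kappa\in k^*/k^{*3}$ such that $\Theta(X'_s,e)=\kappa\pm[s]$ for all $s\in k^*$.
\end{lem}

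\begin{proof}
Coefficients are in $\Z/3$. Let $\V=\gm\times B\gm$, and let $u:X'\to\overline X$ and $u_s:X_s'\to\overline X$ be the maps \eqref{eq:bar}. The second description in \eqref{eq:bar}, applied to $X'$, shows that $\overline X$ is independent of $s$. It also identifies $H^{*,*}(\overline X,\V)$ with the cohomology of $X'$ with supports in $\{x=0,\infty\}$. So the ten divisors define a map $e:(\overline X,\V)\to(\K,*)$. By Lemma \ref{lem:admissible}, the image of $e^*\omega$ in $\pi_0\bA(\overline X,\V)$ is $\pm\partial w$, where $w=([x]H,0)\in\pi_1\bA(\V)$.

The spectrum $\bF(\overline X,\V)$ is the fiber of
\[
\bA(\overline X)\longrightarrow\bA(\V)\times_{\bB(\V)}\bB(\overline X).
\]
Since $e^*\omega$ dies in $\pi_0\bA(\overline X)$, it comes from $\pi_1$ of the target. After adjusting by an element of $\pi_1\bA(\overline X)$, we may assume that the component in $\pi_1\bA(\V)$ is $\pm w$. We obtain $\xi\in H^{7,4}(\overline X)$ that maps to $e^*\omega$ in $\pi_0\bF(\overline X)$ and satisfies
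\[
\xi|_\V=\pm\Phi(w)=\pm\St([x]H)=\pm[x]H^3 .
\]
Here we used $p|_\V=0$ and $H^{5,3}(\gm)=0$. By definition, $\Theta(X'_s,e)=\int u_s^*\xi$. Put $\kappa=\int_{X'}u^*\xi$.

To compare the two, let $b:\widetilde X\to X'_s$ be the blow-up of the point $x=s$, $y_1=y_2=0$, with exceptional plane $E$. The inclusion $\mathcal I_s\subset\OO$ induces a birational morphism $b':\widetilde X\to X'$, which is the identity over $S_1$, and $b'^*\OO(1)=b^*\OO(1)(-E)$.

Form $\widehat X=\overline X\sqcup_\V(\V\times B\gm)$, using the base-point of the new factor. Projection and tensor product of line bundles are two retractions $\V\times B\gm\to\V$. They extend to retractions $v,v':\widehat X\to\overline X$. The map $u_sb$ and the bundle $\OO(-E)$, trivialized outside $E$, define a map of pairs
\[
j:(\widetilde X,\widetilde X\setminus E)\longrightarrow(\widehat X,\overline X),\qquad vj=u_sb,\quad v'j=ub'.
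\]
The class $v'^*\xi-v^*\xi$ lies in the direct summand $H^{7,4}(\widehat X,\overline X)=H^{7,4}(\V\times B\gm,\V)$. There it equals $\pm[x]((H+\epsilon)^3-H^3)$, where $\epsilon$ is the Chern class on the new factor. Now $j^*\epsilon=-E$ with supports in $E$, while $H|_E=0$ and $x|_E=s$. Hence
\[
\kappa-\Theta(X'_s,e)=\int_{\widetilde X}j^*(v'^*\xi-v^*\xi)=\pm[s]\deg(E^3)=\pm[s].\qedhere
\]
\end{proof}

\begin{lem}\label{lem:stablecubes}
There is an integer $N$ such that $\Sp X'_s\cong\Sp X'_1$ whenever $s$ is a $2^N$-th power in $k^*$.
\end{lem}

\begin{proof}
Let $P'\to P_1$ and $P''\to P_1$ be the modifications over $0$ and over $\infty$ alone. For $c\in k^*$, let $\gamma_c$ be the automorphism of $P_1$ that multiplies $y_0$ by $c$.

All centers other than the conics are invariant under scaling $y_0$. Multiplying $y_0$ by a function of $x$ with value $1$ at $0$ fixes the fiber over $0$ pointwise, also after blowing up those centers. It therefore preserves the conics and lifts to the whole modification near $0$. The same holds at $\infty$. Multiplication of $y_0$ by $(x-1)/(x-s)$ is an isomorphism $P_s\to P_1$, and this function has values $1/s$ at $0$ and $1$ at $\infty$. So $X'_s$ is the fiber product of $P''\to P_1$ with the composite of $P'\to P_1$ and $\gamma_{1/s}$.

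Let $q:\Sp P_1\to\mathcal C$ be the cofiber of $\Sp P'\to\Sp P_1$. By Lemma \ref{lem:stable}(i), it suffices to show that $q\gamma_c=q$ for $2^N$-th powers $c$. The $\gamma_c$ come from an action of $\gm$, and $\Sp\gm=S^{0,0}\oplus S^{1,1}$. Hence $q\gamma_c-q=\theta\circ[c]$ for a fixed $\theta\in[\Sigma^{1,1}\Sp P_1,\mathcal C]$, where $[c]\in K_1^{MW}(k)$.

By homotopy purity, $\Sp P_1$ is an iterated extension of spheres $S^{2i,i}$ with $i\leq3$. Since we only blew up points and rational curves, the blow-up squares show that $\mathcal C$ is an iterated extension of spheres $S^{2j+1,j}$ with $j=1,2$. So the group containing $\theta$ has a finite filtration whose graded pieces are subquotients of the stable stems $\pi_{2l,l+1}$ over $k$, with $l=i-j\leq2$.

By Morel's theorems \cite{Morel}, this stem is $0$ for $l\leq0$ and is the Witt group $W(k)$ for $l=1$. For $l=2$, R\"ondigs, Spitzweck and {\O}stv{\ae}r \cite[(1.2)]{RSO} give an exact sequence
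\[
0\longrightarrow K^M_{-1}(k)/24\longrightarrow\pi_{4,3}\longrightarrow\pi_{4,3}\mathbf{KQ}=W^{-1}(k),
\]
whose outer groups vanish. The hyperbolic form $\mathsf h$ kills $W(k)$, so $\mathsf h^N\theta=0$ for some $N$. As $[a^2]=\mathsf h[a]$ in $K_1^{MW}(k)$ \cite[Lemma 3.14]{Morel}, the result follows.
\end{proof}

\begin{thm}\label{thm:cubes}
Any two of the threefolds $X'_s$, $s\in k^{*2^N}$, satisfy \textup{(i)--(iii)} of Theorem \ref{thm:main}. The parameters belonging to one $\aone$-homotopy type lie in finitely many cosets of $k^{*3}$. If $k^*/k^{*3}$ is infinite, these threefolds represent at least $|k^*/k^{*3}|$ distinct $\aone$-homotopy types.
\end{thm}

\begin{proof}
Each $X'_s$ is a twist of $X'$, so Theorem \ref{thm:twist} gives (i). Lemma \ref{lem:stablecubes} gives (iii). The second assertion follows from Lemmas \ref{lem:theta} and \ref{lem:variation}. The last follows because $k^{*2^N}$ surjects onto $k^*/k^{*3}$.
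\end{proof}

\begin{footnotesize}
\begin{thebibliography}{FGIL26}

\bibitem[AKW14]{AKW} A.~Asok, S.~Kebekus and M.~Wendt. Comparing $\aone$-$h$-cobordism and $\aone$-weak equivalence. arXiv:1410.3038, 2014.

\bibitem[AM11]{AM} A.~Asok and F.~Morel. Smooth varieties up to $\aone$-homotopy and algebraic $h$-cobordisms. {\em Adv. Math.}, 227:1990--2058, 2011.

\bibitem[Art82]{Artin} M.~Artin. Left ideals in maximal orders. In {\em Brauer groups in ring theory and algebraic geometry}, Lecture Notes in Math. 917. Springer, 1982.

\bibitem[Aso11]{Asok} A.~Asok. Splitting vector bundles and $\aone$-fundamental groups of higher dimensional varieties. arXiv:1103.1723, 2011.

\bibitem[CCM81]{CCM} J.~Carlson, H.~Clemens and J.~Morgan. On the mixed Hodge structure associated to $\pi_3$ of a simply connected complex projective manifold. {\em Ann. Sci. \'Ecole Norm. Sup.}, 14:323--338, 1981.

\bibitem[CN15]{CN} D.~Crowley and J.~Nordstr\"om. The rational homotopy type of $(n-1)$-connected manifolds of dimension up to $5n-3$. arXiv:1505.04184, 2015.

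\bibitem[FGIL26]{FGIL} X.~Fu, T.~Gong, S.~O.~Ivanov and Y.~Li. Cohomological non-rigidity of toric manifolds. arXiv:2609.39707, 2026.

\bibitem[FK20]{FK} D.~Favero and B.~Kim. General GLSM invariants and their cohomological field theories. arXiv:2006.12182, 2020.

\bibitem[Ful98]{Fulton} W.~Fulton. {\em Intersection theory}. Springer, second edition, 1998.

\bibitem[HK{\O}17]{HKO} M.~Hoyois, S.~Kelly and P.~A.~{\O}stv{\ae}r. The motivic Steenrod algebra in positive characteristic. {\em J. Eur. Math. Soc.}, 19:3813--3849, 2017.

\bibitem[Hoy17]{Hoyois} M.~Hoyois. The six operations in equivariant motivic homotopy theory. {\em Adv. Math.}, 305:197--279, 2017.

\bibitem[Iwa17]{Iwanari} I.~Iwanari. Motivic rational homotopy type. arXiv:1707.04070, 2017.

\bibitem[Mor12]{Morel} F.~Morel. {\em $\aone$-algebraic topology over a field}. Lecture Notes in Math. 2052. Springer, 2012.

\bibitem[Mus78]{Mustafin} G.~A.~Mustafin. Nonarchimedean uniformization. {\em Math. USSR Sb.}, 34:187--214, 1978.

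\bibitem[MV99]{MV} F.~Morel and V.~Voevodsky. $\aone$-homotopy theory of schemes. {\em Publ. Math. IH\'ES}, 90:45--143, 1999.

\bibitem[PSZ24]{PSZ} G.~Placini, J.~Stelzig and L.~Zoller. Nontrivial Massey products on compact K\"ahler manifolds. arXiv:2404.09867, 2024.

\bibitem[RS{\O}19]{RSO} O.~R\"ondigs, M.~Spitzweck and P.~A.~{\O}stv{\ae}r. The first stable homotopy groups of motivic spheres. {\em Ann. of Math.}, 189:1--74, 2019. arXiv:1604.00365.

\bibitem[Voe03]{Voevodsky} V.~Voevodsky. Reduced power operations in motivic cohomology. {\em Publ. Math. IH\'ES}, 98:1--57, 2003.

\end{thebibliography}
\end{footnotesize}
\end{document}
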